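\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem*{thma}{Main Theorem}
\newtheorem*{thmb}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\modu}{mod}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title{Strictly wild blocks of Frobenius-Lusztig kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the representation type of all blocks of the Frobenius-Lusztig kernels, at roots of unity of odd or even order and without any finiteness assumption on cohomology. Outside type $\mathbb{A}_1$ every non-simple block is strictly wild. This extends and strengthens a theorem of K\"ulshammer. We also prove that a block of the Drinfeld double of a finite dimensional Nichols algebra of diagonal type is simple, tame or wild according as its degree of atypicality is zero, one or larger.
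\end{abstract}

\maketitle

\section*{Introduction}

Lusztig's small quantum group \cite{Lus90} is a finite dimensional Hopf algebra attached to a simple Lie algebra $\g$ and a root of unity $\zeta$. Over a field of characteristic $p>0$ it is the first member of a tower $U_\zeta(G_0)\subset U_\zeta(G_1)\subset\cdots$ of finite dimensional Hopf algebras, the Frobenius-Lusztig kernels of Drupieski \cite{Dru11}.

By Drozd's theorem, each block of such an algebra is representation-finite, tame or wild. A block $B$ is called \emph{strictly wild} if there is a fully faithful exact $k$-linear functor from the finite dimensional $k\langle x,y\rangle$-modules to $\modu B$. This is stronger than wildness, and it implies that every finite dimensional algebra is the endomorphism algebra of a $B$-module. For blocks of Hecke algebras of type $\mathbb{A}$ it was studied by Speyer \cite{Spe24}.

The blocks of the classical Frobenius kernels in odd characteristic were treated by Farnsteiner \cite{Fa05}. Feldvoss and Witherspoon \cite{FW10} showed that the principal block of the small quantum group is wild in most cases. K\"ulshammer \cite[Theorem 5.2]{Kul11} proved that for $\g\neq\mathfrak{sl}_2$ all non-simple blocks are wild, under the following restrictions. The order of $\zeta$ is odd, and prime to $3$ in type $\mathbb{G}_2$. In characteristic zero it is good for $\g$, and larger than $3$ in types $\mathbb{B}$ and $\mathbb{C}$. In characteristic $p$ it exceeds the Coxeter number, and $p$ is good. His result on the blocks of the higher kernels \cite[Proposition 5.6]{Kul11} (see also \cite[Section 2]{Kul12}) assumes in addition that their cohomology is finitely generated. This is an instance of a conjecture of Etingof and Ostrik (see \cite{Ber26}), verified in \cite{Dru11} for $r=1$ in types $\mathbb{A}$ and $\mathbb{D}$ with restrictions on $\zeta$. The recent wildness criterion of Bergh, Erdmann, Plavnik and Witherspoon \cite{BEPW25} also assumes finite generation.

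We work with the quivers of the blocks and use no support varieties. Let $\ell$ be the order of $\zeta^2$ and let $c\in\{1,2,3\}$ be the ratio of the squared lengths of long and short roots. Our only assumption is
\begin{equation}\tag{$*$}\label{star}
\ell>c\ \text{ if } r=0,\qquad\qquad p>c\ \text{ if } r\geq 1.
\end{equation}
It holds for all parameters considered in \cite{Dru11} with $\zeta\neq1$. In the simply-laced case it only excludes $\zeta=\pm1$ for $r=0$.

\begin{thma}
Let $\g$ be a finite dimensional simple complex Lie algebra and assume \eqref{star}.
\begin{enumerate}[(i)]
\item If $\g\neq\mathfrak{sl}_2$, then all blocks of $U_\zeta(G_r)$ other than the simple Steinberg blocks are strictly wild.
\item Let $\g=\mathfrak{sl}_2$ and $m=p^r\ell$. Put $m'=1$ if $r=0$ and $m'=m/p$ otherwise. The block of the simple module of highest weight $\lambda\in\Z$ is simple if $m\mid\lambda+1$, tame if $m'\mid\lambda+1$ and $m\nmid\lambda+1$, and wild if $m'\nmid\lambda+1$. The tame blocks are domestic, and for $p\neq2$ the wild blocks are strictly wild.
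\end{enumerate}
\end{thma}

Some assumption like \eqref{star} is needed. In type $\mathbb{B}_2$ with $r=0$ and $\ell=2$ the generators $E_i,F_i$ for the long simple root disappear, and the remaining algebra has tame blocks. We do not decide strict wildness for $\mathfrak{sl}_2$ in characteristic two.

The proof of (i) rests on a symmetry of extensions between simple modules under the Weyl group. It is modelled on the classical fact that $\Ext^1_{G_r}$ between simple modules is a $G$-module \cite[II.12]{Jan03}, whose quantum version for $\mathfrak{sl}_2$ is used in \cite[Lemma 5.4]{Kul11}.

Small quantum groups in characteristic zero belong to a larger family, the Drinfeld doubles of finite dimensional Nichols algebras of diagonal type, which includes algebras of super and modular type. Here the Weyl group symmetry is not available. We replace it by a count of cycles in the quiver. Combined with results of Heckenberger and Yamane \cite{HY10} and of Vay \cite{Vay23}, who introduced the degree of atypicality in this setting, this gives:

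\begin{thmb}
Let $A$ be a finite dimensional quotient of the Drinfeld double of a Nichols algebra of diagonal type, as in Section \ref{sec:doubles}. The block of a simple $A$-module with $a$ atypical roots is simple if $a=0$, tame and domestic if $a=1$, and wild if $a\geq2$.
\end{thmb}

Section \ref{sec:triangular} contains criteria for tameness and wildness of algebras with a triangular decomposition. In Section \ref{sec:kernels} we establish the properties of Frobenius-Lusztig kernels that we need, in the generality of \eqref{star}. The Main Theorem is proved in Section \ref{sec:blocks}, and Drinfeld doubles are the subject of Section \ref{sec:doubles}.

The ground field $k$ is algebraically closed of characteristic $p\geq0$, and modules are finite dimensional. For $r=0$ we read $p^r$ as $1$. Tame algebras are understood to be representation-infinite.

\section{Algebras with a triangular decomposition}\label{sec:triangular}

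Let $X$ be a finitely generated abelian group and $Y\subseteq X$ a subgroup of finite index. Let $Q\subseteq X$ be a free subgroup with basis $\alpha_1,\dots,\alpha_\theta$, and let $Q^+$ be the monoid generated by this basis. We write $\mu\leq\lambda$ if $\lambda-\mu\in Q^+$. In this section $A$ is a finite dimensional selfinjective $Q$-graded algebra with graded subalgebras $A^-,A^0,A^+$ such that:
\begin{enumerate}[(T1)]
\item Multiplication $A^-\otimes A^0\otimes A^+\to A$ is bijective, $A^\pm$ has its degrees in $\pm Q^+$, and $A^\pm_0=k$.
\item $A^0$ lies in degree zero and is the algebra of all functions $X/Y\to k$. For $\varphi\in A^0$ and $a\in A_\gamma$ we have $\varphi a=a\,\varphi(\,\cdot+\gamma)$.
\item There is an anti-automorphism $\tau$ of $A$ which fixes $A^0$ pointwise and maps $A^\pm_\gamma$ onto $A^\mp_{-\gamma}$.
\end{enumerate}

Let $\cC$ be the category of $X$-graded $A$-modules $M$ such that $\varphi\in A^0$ acts on $M_\lambda$ by $\varphi(\lambda)$. We recall the standard facts about it (see \cite{HN91}, \cite{AJS94}, \cite{BT18}). The Verma module $Z(\lambda)=A\otimes_{A^0A^+}k_\lambda$ has dimension $\dim A^-$ and a simple top $L(\lambda)$ of highest weight $\lambda$. The $L(\lambda)$ are the simple objects of $\cC$. After forgetting the grading they are the simple $A$-modules, and these are parametrized by $X/Y$. Put $\ext(\lambda,\mu)=\dim\Ext^1_\cC(L(\lambda),L(\mu))$. Shifting the grading by an element of $Y$ is an autoequivalence of $\cC$, and
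\begin{equation}\label{eq:ext}
\dim\Ext^1_A(L(\lambda),L(\mu))=\sum_{\nu\in Y}\ext(\lambda,\mu+\nu).
\end{equation}
The map $\tau$ defines a duality $M\mapsto M^\tau$ on $\cC$ which fixes the simple objects. Hence $\ext(\lambda,\mu)=\ext(\mu,\lambda)$. The projective cover $P(\lambda)$ of $L(\lambda)$ has a filtration by Verma modules, with multiplicities given by the reciprocity
\begin{equation}\label{eq:bgg}
(P(\lambda):Z(\mu))=[Z(\mu):L(\lambda)].
\end{equation}

Let $\sim$ be the equivalence relation on $X$ generated by $\ext(\lambda,\mu)\neq0$, and let $B(\lambda)$ be the block of $A$ to which $L(\lambda)$ belongs. By \eqref{eq:ext}, the simple $B(\lambda)$-modules are the $L(\mu)$ with $\mu\sim\lambda$. As $Z(\lambda)$ is indecomposable, $[Z(\lambda):L(\mu)]\neq0$ implies $\mu\sim\lambda$.

\begin{lem}\label{order}
If $\ext(\lambda,\mu)\neq0$ and $\mu\not>\lambda$, then $L(\mu)$ is a composition factor of $\rad Z(\lambda)$. In particular $\mu<\lambda$.
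\end{lem}

\begin{proof}
Let $0\to L(\mu)\to M\to L(\lambda)\to0$ be non-split. No weight of $M$ is larger than $\lambda$, and $M$ is generated by a vector of weight $\lambda$. So $M$ is a quotient of $Z(\lambda)$.
\end{proof}

For sets $S,S'$ of isoclasses of simple modules of a block $B$, let $\Sigma(S,S')$ be the quiver whose vertex set is the disjoint union of $S$ and $S'$, with $\dim\Ext^1_B(L,L')$ arrows from $L\in S$ to $L'\in S'$. The next lemma is well known.

\begin{lem}\label{quiver}
Suppose that $\Sigma(S,S')$ has a component which is neither Dynkin nor Euclidean. This holds in particular if it has more arrows than vertices. Then $B$ is wild. If moreover $S\cap S'=\emptyset$, then $B$ is strictly wild.
\end{lem}

\begin{proof}
The quiver $\Sigma(S,S')$ is a subquiver of the separated quiver of $B$, so $B/\rad^2B$ is wild (\cite[X.2]{ARS95}, \cite[I.10.8]{Er90}). If $S\cap S'=\emptyset$, it is a subquiver of the quiver of $B$ without paths of length two. Its path algebra is then a quotient of the basic algebra of $B$, and wild path algebras are strictly wild (see \cite[Proposition 7]{Ari05}).
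\end{proof}

\begin{prop}\label{tame}
\begin{enumerate}[(i)]
\item If $Z(\lambda)$ is simple, then $B(\lambda)$ is simple.
\item Let $\Lambda\subseteq X$ be a union of cosets of $Y$ and let $\lambda\mapsto\lambda^-$ be an injective map $\Lambda\to\Lambda$. Assume for all $\lambda\in\Lambda$ that $Z(\lambda)$ has length two, with radical $L(\lambda^-)$, and that $[Z(\mu):L(\lambda)]=0$ for $\mu\notin\Lambda$. Then $B(\lambda)$ is tame and domestic for all $\lambda\in\Lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) All Verma modules have the same dimension, so $L(\lambda)$ occurs in no other one. By \eqref{eq:bgg} it is projective, hence also injective.

(ii) The map commutes with translation by $Y$ and induces an injection of the finite set $\Lambda/Y$ into itself. So it is bijective, and we denote its inverse by $\lambda\mapsto\lambda^+$. By Lemma \ref{order}, $\Lambda$ is a union of equivalence classes for $\sim$. By \eqref{eq:bgg}, the composition factors of $P(\lambda)$ are $L(\lambda),L(\lambda),L(\lambda^-),L(\lambda^+)$, where $\lambda^-<\lambda<\lambda^+$.

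Since $A$ is selfinjective, $P(\lambda)^\tau\cong P(\mu)$ for some $\mu\sim\lambda$. Comparing the repeated composition factors gives $\mu=\lambda$. Therefore $\rad P(\lambda)/\soc P(\lambda)$ is selfdual with the two distinct factors $L(\lambda^\pm)$, and so it is semisimple.

Thus $B=B(\lambda)$ satisfies $\soc B=\rad^2B$, and every vertex of its quiver has two outgoing and two incoming arrows. The non-projective indecomposable $B$-modules are modules over $B/\rad^2B$, whose separated quiver is a union of quivers of type $\tilde{\mathbb{A}}$. Hence $B$ is tame and domestic.
\end{proof}

\begin{prop}\label{ranktwo}
If there are linearly independent $\gamma_1,\gamma_2\in Y$ with $\lambda\sim\lambda+\gamma_1$ and $\lambda\sim\lambda+\gamma_2$, then $B(\lambda)$ is wild.
\end{prop}

\begin{proof}
Choose a spanning tree in the quiver of $B(\lambda)$. Starting with $\lambda_1=\lambda$ and using \eqref{eq:ext}, choose highest weights $\lambda_1,\dots,\lambda_n$ for the simple $B(\lambda)$-modules such that $\ext(\lambda_i,\lambda_j)\neq0$ along every edge of the tree. Let $T$ be the set of triples $(i,j,\nu)$ with $\nu\in Y$ and $\ext(\lambda_i,\lambda_j+\nu)\neq0$. It is stable under $(i,j,\nu)\mapsto(j,i,-\nu)$, and the tree provides $2(n-1)$ triples with $\nu=0$.

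Let $Y'$ be the subgroup generated by the $\nu$ which occur in $T$. The set $\bigcup_j(\lambda_j+Y')$ is closed under $\sim$, so $\gamma_1,\gamma_2\in Y'$. Hence two linearly independent $\nu$ occur, and they give four more triples. By \eqref{eq:ext}, the separated quiver has at least $2n+2$ arrows. It has $2n$ vertices, so Lemma \ref{quiver} applies.
\end{proof}

\section{Basic properties of Frobenius-Lusztig kernels}\label{sec:kernels}

Let $\Phi$ be the root system of $\g$, with simple roots $\alpha_1,\dots,\alpha_\theta$, positive roots $\Phi^+$, Weyl group $W$, root lattice $Q$ and weight lattice $X$. Short roots satisfy $(\beta,\beta)=2$. We write $d_i=(\alpha_i,\alpha_i)/2$, $\lambda_i=(\lambda,\alpha_i^\vee)$ and $a_{ij}=(\alpha_j,\alpha_i^\vee)$. Let $\ell_\beta$ be the order of $\zeta^{(\beta,\beta)}$ and put
\[m_\beta=p^r\ell_\beta,\qquad \ell_i=\ell_{\alpha_i},\qquad m_i=m_{\alpha_i},\qquad m=p^r\ell.\]
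Thus $m_\beta=m/c$ if $\beta$ is long and $c\mid\ell$, and $m_\beta=m$ otherwise. From now on we assume \eqref{star}, so all $m_\beta\geq2$. Define
\[X^*=\{\nu\in X\mid m_i\text{ divides }\nu_i\text{ for all }i\},\qquad Y=\{\nu\in X^*\mid \zeta^{d_i\nu_i}=1\text{ for all }i\}.\]
Then $2X^*\subseteq Y$, and $Y=X^*$ if $\zeta$ has odd order. From $d_ia_{ij}=d_ja_{ji}$ we get $m_j\alpha_j\in X^*$, so $X^*$ is $W$-stable. A weight $\lambda$ is \emph{restricted} if $0\leq\lambda_i<m_i$ for all $i$. Every weight is uniquely of the form $\lambda=\lambda^0+\lambda^1$ with $\lambda^0$ restricted and $\lambda^1\in X^*$.

Let $\qb{a}{n}_i\in k$ be the Gaussian binomial coefficient evaluated at $\zeta^{d_i}$. We expand residues modulo $m_i$ into digits with respect to the place values $1,\ell_i,p\ell_i,\dots,p^{r-1}\ell_i$. For $r=0$ there is just one digit. Write $n\preceq a$ if every digit of $n$ is at most the corresponding digit of $a$. By \cite[34.1.2]{Lus93} and Lucas' theorem, we have for $a\in\Z$ and $0\leq n<m_i$:
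\begin{equation}\label{eq:lucas}
\qb{a}{n}_i\neq0\iff n\preceq a,\qquad\qquad \qb{a+m_i}{n}_i=\zeta^{d_im_in}\qb{a}{n}_i.
\end{equation}

Let $U_k=U^-\otimes U_k^0\otimes U^+$ be the specialization at $\zeta$ of Lusztig's integral form of the quantized enveloping algebra. Each $\lambda\in X$ defines a character of $U_k^0$ by $K_i\mapsto\zeta^{d_i\lambda_i}$ and $\qb{K_i;a}{n}\mapsto\qb{\lambda_i+a}{n}_i$. Let $U_\zeta$ be the quotient of $U_k$ by the ideal generated by the common kernel of these characters. Then $U_\zeta=U^-\otimes U_\zeta^0\otimes U^+$, where $U_\zeta^0$ is an algebra of functions on $X$. The Hopf structure and Lusztig's automorphisms $T_i$ pass to $U_\zeta$. So does the anti-automorphism $\tau$ which exchanges $E_i^{(n)}$ and $F_i^{(n)}$ and fixes $U_k^0$.

The \emph{Frobenius-Lusztig kernel} $A=U_\zeta(G_r)$ is the subalgebra of $U_\zeta$ generated by the $K_i^{\pm1}$ and by the $E_i^{(n)},F_i^{(n)}$ with $n<m_i$. By \eqref{eq:lucas} it is enough to take those $n$ which are place values. For the parameters of \cite{Dru11} and \cite{Kul11} we have $U_\zeta=U_k/\langle K_i^\ell-1\rangle$, and $A$ is the algebra studied there.

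For those parameters the following is known. The lift to characteristic zero in its proof is taken from \cite[Proposition 3.1.1]{Dru11}. We put $h_n(\beta)=1+e^{-\beta}+\dots+e^{-(n-1)\beta}$.

\begin{prop}\label{structure}
Let $A^+$ and $A^-$ be generated by the $E_i^{(n)}$ and the $F_i^{(n)}$ with $n<m_i$, respectively.
\begin{enumerate}[(i)]
\item $A$ is a finite dimensional Hopf algebra satisfying (T1)--(T3), and $A^-A^0$ is a Hopf subalgebra.
\item $T_i(A)=A$ for all $i$.
\item $\ch A^-=\prod_{\beta\in\Phi^+}h_{m_\beta}(\beta)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A^0$ be generated by the $K_i^{\pm1}$ and the $\qb{K_i;a}{n}$ with $a\in\Z$ and $n<m_i$. By \eqref{eq:lucas} these functions are constant on the cosets of $Y$. They separate the cosets, because $\qb{a}{m_i-1}_i\neq0$ exactly if $a\equiv-1\bmod m_i$. So $A^0$ consists of all functions on $X/Y$. The relation
\[E_i^{(a)}F_i^{(b)}=\sum_{s}F_i^{(b-s)}\qb{K_i;2s-a-b}{s}E_i^{(a-s)}\]
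shows by induction that $A^0\subseteq A$ and $A=A^-A^0A^+$. The formulas for the coproduct and antipode of divided powers show that $A$ and $A^-A^0$ are Hopf subalgebras of $U_\zeta$. This proves (i) except for the finiteness of the dimension, which then also gives selfinjectivity.

By \cite[37.1.3]{Lus93}, $T_i(E_i^{(n)})$ lies in $F_i^{(n)}A^0$. For $j\neq i$, the element $T_i(E_j^{(n)})$ is a linear combination of the $E_i^{(s)}E_j^{(n)}E_i^{(t)}$ with $s+t=-a_{ij}n$. The same holds with $E$ and $F$ exchanged. To prove $T_i(A)\subseteq A$ it therefore suffices to check $-a_{ij}n<m_i$ whenever $n$ is a place value for $j$. If $r=0$, then $n=1$. Either $-a_{ij}\leq1<m_i$, or $\alpha_i$ is short and $-a_{ij}=c<\ell=m_i$. If $r\geq1$, we use $-a_{ij}\ell_j\leq c\ell_i$ to obtain $-a_{ij}n\leq cp^{r-1}\ell_i<m_i$.

It follows that the divided powers $E_\beta^{(n)}$ of Lusztig's root vectors lie in $A\cap U^+=A^+$ for $n<m_\beta$. Their ordered products are part of the PBW basis of $U^+$ \cite[41.1.4, 41.1.7]{Lus93}. To obtain (iii) by applying $\tau$, and with it the remaining claims, it is now enough to show $\dim A^+\leq\prod_\beta m_\beta$.

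Let $N$ be the order of $\zeta$. Choose a complex root of unity $\xi$ of order $2^{r+1}N$ if $p=2$ and $r\geq1$, and of order $p^rN$ otherwise. There is a homomorphism $\Z[\xi]\to k$ with $\xi\mapsto\zeta$, and by \eqref{star} the order of $\xi^{(\beta,\beta)}$ is $m_\beta$. Over $\mathbb{Q}(\xi)$, every $E_i^{(n)}$ with $n<m_i$ is a multiple of $E_i^n$. So all products of such elements lie in the positive part of Lusztig's small quantum group at $\xi$. This has dimension $\prod_\beta m_\beta$, whatever the order of $\xi$ (\cite[Theorem 8.3]{Lus90}, see also \cite{Len14}). The coordinates of these products in the PBW basis lie in $\Z[\xi]$, and the rank of a matrix does not increase under $\Z[\xi]\to k$. The bound follows.
\end{proof}

Fix $i$, let $v$ be the standard generator of $Z(\lambda)$, and put $v_n=F_i^{(n)}v$ for $0\leq n<m_i$ and $v_n=0$ for all other $n$. Then $v_n$ spans the weight space $Z(\lambda)_{\lambda-n\alpha_i}$, and for $s<m_i$ we have
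\begin{equation}\label{eq:action}
F_i^{(s)}v_n=\qb{n+s}{s}_iv_{n+s},\qquad E_i^{(s)}v_n=\qb{\lambda_i-n+s}{s}_iv_{n-s}\qquad(0\leq n<m_i).
\end{equation}
The vector $v_n$ lies in the radical exactly if $E_i^{(n)}v_n=0$. Hence
\begin{equation}\label{eq:weights}
L(\lambda)_{\lambda-n\alpha_i}\neq0\iff 0\leq n<m_i\text{ and }n\preceq\lambda_i.
\end{equation}

\begin{lem}\label{linked}
Suppose $m_i\nmid\lambda_i+1$. Let $t$ be the smallest of the numbers $\ell_i,p\ell_i,\dots,p^r\ell_i$ which does not divide $\lambda_i+1$, and let $d\in\{1,\dots,t-1\}$ be the residue of $\lambda_i+1$ modulo $t$. Then $L(\lambda-d\alpha_i)$ is a composition factor of $Z(\lambda)$. For every integer $j$ with $jt<\lambda_i+1$ there is $\mu\sim\lambda$ with $jt<\mu_i+1<(j+1)t$.
\end{lem}

\begin{proof}
The number $d$ is obtained from $\lambda_i$ by increasing the lowest non-maximal digit by one and setting all other digits to zero. It is thus the smallest $n\geq 0$ with $n\not\preceq\lambda_i$. By \eqref{eq:weights}, $\mu=\lambda-d\alpha_i$ is a maximal weight of $\rad Z(\lambda)$, which proves the first claim. Now $\mu_i+1=\lambda_i+1-2d$ is the mirror image of $\lambda_i+1$ in the next lower multiple of $t$. So $\mu$ satisfies the hypothesis with the same $t$, and we can iterate.
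\end{proof}

\begin{prop}\label{symmetry}
Let $\lambda,\mu$ be restricted, $\nu,\nu'\in X^*$ and $w\in W$. Then $\ch L(\lambda)$ is $W$-invariant, the blocks $B(\lambda)$ and $B(\lambda+\nu)$ are Morita equivalent, and
\[\ext(\lambda+\nu,\mu+\nu')=\ext(\lambda,\mu+w(\nu'-\nu)).\]
\end{prop}

\begin{proof}
By \eqref{eq:weights} the generators of $A^-$ of non-zero degree annihilate the highest weight vector of $L(\nu)$. So $L(\nu)$ is one-dimensional. Tensoring with it is an autoequivalence of $\cC$ and of $\modu A$ which adds $\nu$ to all highest weights. This gives the Morita equivalence, and the formula for $w=1$.

For $M\in\cC$ let ${}^iM$ be the module on which $a\in A$ acts as $T_i^{-1}(a)$, graded by $({}^iM)_\eta=M_{s_i\eta}$. By Proposition \ref{structure} this is an autoequivalence of $\cC$. The remaining assertions follow once we show
\[{}^iL(\lambda+\nu)\cong L(\lambda+s_i\nu).\]
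By \eqref{eq:weights}, the largest $n$ for which $\lambda+\nu-n\alpha_i$ is a weight of $L(\lambda+\nu)$ is $\lambda_i$. So $s_i(\lambda+\nu-\lambda_i\alpha_i)=\lambda+s_i\nu$ is a weight of the simple object ${}^iL(\lambda+\nu)$. Every weight of this object has the form $s_i(\lambda+\nu-\sum_jn_j\alpha_j)$ with all $n_j\geq0$. If such a weight is $\geq\lambda+s_i\nu$, then $n_j=0$ for $j\neq i$ and $n_i\geq\lambda_i$, and therefore $n_i=\lambda_i$. Hence $\lambda+s_i\nu$ is the highest weight.
\end{proof}

\section{Representation type of blocks of Frobenius-Lusztig kernels}\label{sec:blocks}

We keep the notation of Section \ref{sec:kernels}. We call $\lambda$ a \emph{Steinberg weight}, and $B(\lambda)$ a Steinberg block, if $m_i\mid\lambda_i+1$ for all $i$. The usual argument shows that these blocks are simple.

\begin{lem}\label{steinberg}
If $\lambda$ is a Steinberg weight, then $Z(\lambda)$ and $B(\lambda)$ are simple.
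\end{lem}

\begin{proof}
After tensoring with a one-dimensional module we may assume that $\lambda_i=m_i-1$ for all $i$. As $s_i$ permutes $\Phi^+\setminus\{\alpha_i\}$, we have $\sum_{\beta\in\Phi^+}(m_\beta-1)\beta=2\lambda$. So the longest element of $W$ maps $\lambda$ to $-\lambda$, and $-\lambda$ is the lowest weight of $Z(\lambda)$, with multiplicity one. By Proposition \ref{symmetry} it is a weight of $L(\lambda)$, hence not of $\rad Z(\lambda)$.

Over the Hopf algebra $A^-A^0$ the module $Z(\lambda)$ is indecomposable projective. Its socle is therefore simple, and equals $Z(\lambda)_{-\lambda}$. It follows that $\rad Z(\lambda)=0$. Now apply Proposition \ref{tame}(i).
\end{proof}

To get strict wildness we have to control selfextensions. The next lemma is a quantum analogue of a theorem of Andersen (\cite{And84}, \cite[II.12.9]{Jan03}).

\begin{lem}\label{selfext}
Let $\theta\geq2$ and $\gamma\in X^*$, and suppose $\ext(\lambda,\lambda+\gamma)\neq0$. Then $\Phi$ is of type $\mathbb{B}_\theta$, $\ell$ is even, $p^r$ is odd, and $\gamma=\frac m2\delta$ for a short root $\delta$.
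\end{lem}

\begin{proof}
By Proposition \ref{symmetry} and duality, $\ext(\lambda,\lambda\pm w\gamma)\neq0$ for all $w\in W$. By Lemma \ref{order}, each $w\gamma$ is either $>0$ or $<0$. Both cases occur, since the sum over the orbit is zero. Let $\gamma'>0$ be a conjugate of minimal height and choose $i$ with $\gamma'_i>0$. Then $s_i\gamma'$ has smaller height, so $s_i\gamma'<0$. This forces $\gamma'=n\alpha_i$ with $n>0$. By Lemma \ref{order}, $\lambda-n\alpha_i$ is a weight of $Z(\lambda)$, so $n<m_i$. From $n\alpha_i\in X^*$ we conclude that $n=m_i/2$, and that $m_j$ divides $a_{ji}m_i/2$ for each neighbour $\alpha_j$ of $\alpha_i$.

The last condition fails if $\alpha_i$ and $\alpha_j$ have the same length. Hence $c>1$, and $p^r$ is odd by \eqref{star}. Since $m_i$ is even, so is $\ell$. Suppose that $\alpha_i$ is long. Then $m$ divides $cm_i/2$. But this number is $m/2$ if $c\mid\ell$, and $3m/2$ otherwise, a contradiction. So $\alpha_i$ is short, all its neighbours are long, and $m_j\in\{m,m/c\}$ divides $m/2$. Therefore $c=2$ and $\Phi$ is of type $\mathbb{B}_\theta$.
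\end{proof}

\begin{thm}\label{higherrank}
Let $\theta\geq2$. Every block $B$ of $U_\zeta(G_r)$ other than a Steinberg block is strictly wild. If $\zeta$ has odd order, then there are simple $B$-modules $L\not\cong L'$ with $\dim\Ext^1_B(L,L')\geq\theta+1$.
\end{thm}

\begin{proof}
By Lemma \ref{linked}, the class of a non-Steinberg weight under $\sim$ is infinite. There are only finitely many restricted weights. Hence there are $\lambda,\mu$ with $B=B(\lambda)$, $\ext(\lambda,\mu)\neq0$ and $\gamma:=\mu^1-\lambda^1\neq0$. Proposition \ref{symmetry} yields
\begin{equation}\label{eq:orbit}
\ext(\lambda^0+\nu,\ \mu^0+\nu+w\gamma)\neq0\qquad\text{for all }\nu\in X^*,\ w\in W.
\end{equation}
The orbit $W\gamma$ spans $\mathbb{R}\Phi$ and sums to zero, so $|W\gamma|\geq\theta+1\geq3$.

Suppose first that $\lambda^0\neq\mu^0$. Let $S$ and $S'$ consist of the simple $B$-modules with highest weight in $\lambda^0+X^*$ and in $\mu^0+X^*$, respectively. These sets are non-empty and disjoint. By \eqref{eq:ext} and \eqref{eq:orbit}, each vertex of $\Sigma(S,S')$ meets at least three arrows. So there are more arrows than vertices, and $B$ is strictly wild by Lemma \ref{quiver}.

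Now suppose $\lambda^0=\mu^0$, so that Lemma \ref{selfext} applies to $\gamma$. As $\ell$ is even, we have $p\neq2$, and $\zeta$ has order $2\ell$. Thus $\zeta^m=-1$. Let $\sigma$ be the sum of the positive short roots and put $\epsilon(\nu)=\zeta^{(\nu,\sigma)}$. This character of $X$ is trivial on $Y$. In type $\mathbb{B}_\theta$ the positive short roots are pairwise orthogonal, so $\epsilon(w\gamma)=\zeta^{\pm m}=-1$ for all $w$. Let $S$ and $S'$ consist of the simple $B$-modules $L(\lambda+\nu)$, $\nu\in X^*$, with $\epsilon(\nu)=1$ and $\epsilon(\nu)=-1$, respectively. Again these sets are non-empty and disjoint, and each vertex of $\Sigma(S,S')$ meets at least three arrows. So $B$ is strictly wild.

If $\zeta$ has odd order, then we are in the first case and $Y=X^*$. Thus $S$ and $S'$ have one element each, and these are joined by at least $|W\gamma|$ arrows.
\end{proof}

It remains to treat $\g=\mathfrak{sl}_2$. Here $X=\Z$, $\alpha_1=2$ and $X^*=m\Z$, and the number $m'$ of the Main Theorem is the highest place value. By \eqref{eq:weights}, $\dim L(\lambda)$ is the product of the numbers $a+1$, where $a$ runs through the digits of $\lambda$.

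\begin{prop}\label{sl2tame}
Let $\g=\mathfrak{sl}_2$. If $m'\mid\lambda+1$ and $m\nmid\lambda+1$, then $B(\lambda)$ is tame and domestic.
\end{prop}

\begin{proof}
Let $\Lambda$ be the set of these weights. For $\lambda\in\Lambda$ let $d$ be the residue of $\lambda+1$ modulo $m$ and put $\lambda^-=\lambda-2d\in\Lambda$. Then $\lambda^{--}=\lambda-2m$, so the map is injective. We have $\dim L(\lambda)=d$ and $\dim L(\lambda^-)=m-d$. By Lemma \ref{linked} it follows that $\rad Z(\lambda)\cong L(\lambda^-)$.

Suppose that $L(\lambda)$ is a composition factor of $Z(\mu)$, say $\lambda=\mu-2n$. Since $m'\leq d$, the element $F^{(m'-1)}$ does not annihilate the highest weight vector of $L(\lambda)$. Hence $F^{(m'-1)}v_n\neq0$ in $Z(\mu)$. By \eqref{eq:lucas} and \eqref{eq:action} this means $m'\mid n$, so $m'\mid\mu+1$. By Lemma \ref{steinberg}, $\mu$ is not a Steinberg weight. Thus $\mu\in\Lambda$, and Proposition \ref{tame}(ii) applies.
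\end{proof}

The subquiver in the next proof is the one found for $r=1$ in \cite[Proposition 5.5]{Kul11}.

\begin{prop}\label{sl2wild}
Let $\g=\mathfrak{sl}_2$. If $m'\nmid\lambda+1$, then $B=B(\lambda)$ is wild. It is strictly wild if $p\neq2$.
\end{prop}

\begin{proof}
We have $r\geq1$, and the number $t$ of Lemma \ref{linked} divides $m'$. For $u\ll0$ the multiples of $t$ cut the interval $(um,(u+1)m)$ into $m/t\geq p$ pieces. Each piece contains $\mu+1$ for some $\mu\sim\lambda$. So $B$ has at least $p$ simple modules. Replacing $\lambda$ by the weight from the lowest piece and tensoring with $L(-um)$, we may assume $0\leq\lambda<m'$.

We claim that $\ext(\lambda,\lambda-2m')\neq0$. Call all digits except the highest one \emph{lower} digits. Let $I$ be the set of $n\in\{0,\dots,m-1\}$ whose lower digits are bounded by those of $\lambda$, and let $N\subseteq Z(\lambda)$ be spanned by the $v_n$ with $n\notin I$. We use \eqref{eq:lucas} and \eqref{eq:action} to see that $N$ is a submodule. If $F^{(s)}v_n\neq0$, then $n\preceq n+s$, so $n+s\in I$ implies $n\in I$. If $E^{(s)}v_n\neq0$ and $n'=n-s\in I$, then $s\preceq\lambda-n'$. The lower digits of $\lambda-n'$ are the differences of those of $\lambda$ and $n'$, so $n=n'+s\in I$.

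The module $Z(\lambda)/N$ has dimension $p\dim L(\lambda)$. Its radical has highest weight
\[\lambda-2m'=\mu-m,\qquad\text{where }\mu=\lambda+(p-2)m'\text{ is restricted}.\]
Since $\dim L(\mu)=(p-1)\dim L(\lambda)$, this radical is simple. The claim follows.

By Proposition \ref{symmetry} we also have $\ext(\lambda,\mu+m)\neq0$. As $2m\in Y$, formula \eqref{eq:ext} gives at least two arrows in each direction between $L=L(\lambda)$ and $L'=L(\mu+m)$. If $p>2$, then $L\not\cong L'$. If $p=2$, then $\mu=\lambda$ and $Y=m\Z$, so $L\cong L'$ as $A$-modules. In both cases $B$ has a further simple module. Its quiver is connected and symmetric, so after possibly exchanging $L$ and $L'$ there is an arrow $L\to L''$ with $L''\not\cong L,L'$. Then $\Sigma(\{L\},\{L',L''\})$ contains $\circ\leftarrow\circ\rightrightarrows\circ$, and Lemma \ref{quiver} completes the proof.
\end{proof}

Lemma \ref{steinberg}, Theorem \ref{higherrank} and Propositions \ref{sl2tame} and \ref{sl2wild} together prove the Main Theorem. Note that for $\mathfrak{sl}_2$ there are tame blocks for every $r$.

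\section{Representation type of blocks of Drinfeld doubles}\label{sec:doubles}

In this section $k$ has characteristic zero. For the background we refer to \cite{Hec10} and \cite{Vay23}. Let $\fq$ be a bicharacter on $Q=\bigoplus_{i=1}^\theta\Z\alpha_i$ whose values are roots of unity and whose Nichols algebra $U^+$ is finite dimensional. The associated Drinfeld double is a Hopf algebra $U_\fq=U^-\otimes k\Gamma\otimes U^+$. Here $U^+$ and $U^-$ are generated by elements $E_i$ and $F_i$ of degree $\pm\alpha_i$, the group $\Gamma=\{K_\alpha L_\beta\mid\alpha,\beta\in Q\}$ is free abelian of rank $2\theta$, and $[E_i,F_j]=\delta_{ij}(K_{\alpha_i}-L_{\alpha_i})$. The group $\Gamma$ acts by conjugation on the component of degree $\gamma$ through the character
\[\tilde\gamma(K_\alpha L_\beta)=\fq(\alpha,\gamma)\fq(\gamma,\beta)^{-1}.\]
There is an anti-automorphism $\tau$ which exchanges $E_i$ and $F_i$ and fixes $\Gamma$.

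Let $\Gamma_0\subseteq\Gamma$ be a subgroup of finite index which is central in $U_\fq$, and let
\[A=U_\fq/\langle g-1\mid g\in\Gamma_0\rangle.\]
This is a finite dimensional Hopf algebra. Let $C$ be the character group of $\Gamma/\Gamma_0$ and put $X=C\oplus Q$. For $\lambda=(\pi,\gamma)\in X$ put $\chi_\lambda=\pi\tilde\gamma$, and let $Y$ be the kernel of $\lambda\mapsto\chi_\lambda$. Then $A$ satisfies (T1)--(T3).

Let $\Phi^+$ be the set of positive roots of $\fq$. They are distinct primitive elements of $Q^+$, hence pairwise linearly independent. For $\beta\in\Phi^+$ let $b_\beta\geq2$ be the order of $q_\beta=\fq(\beta,\beta)$. Then
\[\ch U^-=h_{b_\beta}(\beta)D_\beta,\qquad\text{where }D_\beta=\prod_{\delta\in\Phi^+\setminus\{\beta\}}h_{b_\delta}(\delta).\]
Let $\rho\colon Q\to k^\times$ be the homomorphism with $\rho(\alpha_i)=\fq(\alpha_i,\alpha_i)$. On the torus $\mathbb{T}$ of all characters of $\Gamma$ define
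\[x_\beta(\chi)=\rho(\beta)\chi(K_\beta L_\beta^{-1}),\qquad H_{\beta,n}=\{\chi\in\mathbb{T}\mid x_\beta(\chi)=q_\beta^n\}\quad(0<n<b_\beta).\]
Each $H_{\beta,n}$ is an irreducible hypersurface, and $x_\delta$ is not constant on it for $\delta\neq\beta$. The root $\beta$ is \emph{atypical} for $\chi$ if $\chi\in H_{\beta,n}$ for some $n$. It is atypical for $\lambda\in X$ if it is so for $\chi_\lambda$.

For $\chi\in\mathbb{T}$ let $Z(\chi)$ be the Verma module of $U_\fq$, graded by $Q$ with its generator in degree zero, and let $L(\chi)$ be its simple top. Up to a shift of the grading, $Z(\lambda)=Z(\chi_\lambda)$. We use the following result.

\begin{thm}[(i): {\cite[Proposition 5.16]{HY10}}, (i) and (ii): {\cite[Section 1.1]{Vay23}}]\label{vay}\leavevmode
\begin{enumerate}[(i)]
\item $Z(\chi)$ is simple if and only if no root is atypical for $\chi$.
\item If $\chi\in H_{\beta,n}$ and $\beta$ is the only atypical root, then $\ch L(\chi)=h_n(\beta)D_\beta$.
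\end{enumerate}
\end{thm}

Submodules as in the next lemma also arise from the twisted Verma modules of \cite{Vay23}. We deduce what we need directly from Theorem \ref{vay}.

\begin{lem}\label{submodule}
Let $\chi\in H_{\beta,n}$. Then $Z(\chi)$ has a graded submodule $N$ with
\[\ch N=e^{-n\beta}h_{b_\beta-n}(\beta)D_\beta,\qquad\ch Z(\chi)/N=h_n(\beta)D_\beta.\]
If $\beta$ is the only atypical root, then $N$ and $Z(\chi)/N$ are simple.
\end{lem}

\begin{proof}
Identify all $Z(\chi)$ with $U^-$. The action depends algebraically on $\chi$, and Grassmannians are projective varieties. So the $\chi$ which admit a graded submodule with the given character form a closed set. By Theorem \ref{vay}(ii) this set contains all points of $H_{\beta,n}$ with no other atypical root. These are dense in $H_{\beta,n}$, which proves the first claim.

The Nichols algebra $U^-$ is a local Frobenius algebra. Its socle is its component of lowest degree, say $-\eta$. For every $\psi\in\mathbb{T}$, the dual $Z(\psi)^*$ is therefore generated by its component of highest degree. Comparing dimensions we get $Z(\psi)^*\cong Z(\psi')$ with $\psi'=\psi^{-1}\tilde\eta$, up to a shift. By Theorem \ref{vay}(i), the involution $\psi\mapsto\psi'$ preserves the union of the $H_{\delta,s}$, so it permutes them. Moreover $x_\delta(\psi')=\kappa_\delta/x_\delta(\psi)$ for a constant $\kappa_\delta$. Hence it permutes the $H_{\delta,s}$ for each fixed $\delta$. This means that $x\mapsto\kappa_\delta/x$ permutes the non-trivial $b_\delta$-th roots of unity, which forces $\kappa_\delta=1$.

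Now let $\beta$ be the only atypical root for $\chi$. By Theorem \ref{vay}(ii), $Z(\chi)/N=L(\chi)$. By the previous paragraph, $\chi'\in H_{\beta,b_\beta-n}$ and $\chi'$ has no other atypical root. So $\soc Z(\chi)\cong L(\chi')^*$ is simple and has the same dimension as $N$. It is contained in $N$, and thus equal to $N$.
\end{proof}

\begin{thm}
Let $a$ be the number of atypical roots for $\lambda\in X$. Then $B(\lambda)$ is simple if $a=0$, tame and domestic if $a=1$, and wild if $a\geq2$.
\end{thm}

\begin{proof}
The case $a=0$ follows from Theorem \ref{vay}(i) and Proposition \ref{tame}(i).

If $\chi_\mu\in H_{\beta,n}$, put $\beta\downarrow\mu=\mu-n\beta$. This is the highest weight of the submodule of $Z(\mu)$ given by Lemma \ref{submodule}, so $\beta\downarrow\mu\sim\mu$. From $\tilde\beta(K_\beta L_\beta^{-1})=q_\beta^2$ we get $\chi_{\beta\downarrow\mu}\in H_{\beta,b_\beta-n}$. Thus $\beta$ is again atypical, and
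\begin{equation}\label{eq:twice}
\beta\downarrow(\beta\downarrow\mu)=\mu-b_\beta\beta.
\end{equation}
Iterating, we find $\lambda\sim\lambda-|X/Y|\,b_\beta\beta$ for every root $\beta$ which is atypical for $\lambda$. If $a\geq2$, then $B(\lambda)$ is therefore wild by Proposition \ref{ranktwo}.

Let $a=1$, with atypical root $\beta$. Let $\Lambda$ be the set of all $\mu\in X$ whose only atypical root is $\beta$, and put $\mu^-=\beta\downarrow\mu$ for $\mu\in\Lambda$. This map is injective by \eqref{eq:twice}. By Lemma \ref{submodule}, $Z(\mu)$ has length two with radical $L(\mu^-)$.

Choose a homomorphism $f\colon X\to\mathbb{R}$ with $f(\beta)=0$ and $f(\delta)\neq0$ for all other $\delta\in\Phi^+$. Define the \emph{width} of a non-zero object of $\cC$ as the difference between the largest and the smallest value of $f$ on its weights. By Lemma \ref{submodule}, both $L(\mu)$ and $L(\mu^-)$ have width
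\[\omega=\sum_{\delta\neq\beta}(b_\delta-1)|f(\delta)|.\]
If a weight $\nu$ has an atypical root $\delta\neq\beta$, then Lemma \ref{submodule}, applied to $\delta$, exhibits $Z(\nu)$ as an extension of two objects of width less than $\omega$. So neither $L(\mu)$ nor $L(\mu^-)$ occurs in such a $Z(\nu)$. They do not occur in a simple Verma module either, since their dimensions are too small. Hence they occur only in Verma modules $Z(\nu)$ with $\nu\in\Lambda$. In particular $\mu^-\in\Lambda$, and Proposition \ref{tame}(ii) shows that $B(\lambda)$ is tame and domestic.
\end{proof}

\end{document}
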